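# Ulam stability of all amenable locally compact quantum groups, with a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every amenable locally compact quantum group is representation stable: for $\varepsilon<\sqrt{2-\sqrt2}$, each unitary $\varepsilon$-representation lies within $\varepsilon/(1-\varepsilon^2/2)$ of a unitary representation. This is optimal up to a term of order $\varepsilon^3$. We also prove that a countable unimodular discrete quantum group is representation stable if and only if it is amenable.

## 1. Introduction

Let $\mathbb G$ be a locally compact quantum group [KV], with von Neumann algebra $L=L^\infty(\mathbb G)$ and coproduct $\Delta$. It is *amenable* if $L$ has a state $m$ such that
$$m((\iota\otimes\omega)\Delta(x))=m(x)\,\omega(1)\qquad(x\in L,\ \omega\in L_*).$$

Let $M$ be a von Neumann algebra. A *corepresentation* is an element $T\in M\bar\otimes L$ with $(\iota\otimes\Delta)T=T_{12}T_{13}$. A *representation* is a unitary corepresentation. An *$\varepsilon$-representation* is a unitary $X\in M\bar\otimes L$ with
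$$\|(\iota\otimes\Delta)X-X_{12}X_{13}\|\le\varepsilon .$$
Let $\delta_{\mathbb G}(\varepsilon)$ be the supremum, over all $M$ and all $\varepsilon$-representations $X$ in $M$, of the distance from $X$ to the representations in $M$. We call $\mathbb G$ *representation stable* if $\delta_{\mathbb G}(\varepsilon)\to0$ as $\varepsilon\to0$.

### Previous results

Kazhdan [K] proved stability for amenable groups; see also Johnson [J]. Burger, Ozawa and Thom [BOT] gave the bound $\varepsilon+120\varepsilon^2$ for $\varepsilon<1/10$.

Brannan, Matsuda and Séguin [BMS] proved
$$\delta_{\mathbb G}(\varepsilon)\le\varepsilon+4\varepsilon^2\qquad(\varepsilon<1/2)$$
when $\mathbb G$ is **compact, or discrete and amenable**. For general amenable $\mathbb G$ they treated only compressions of representations. Their bound is the best I know of, even for finite groups.

In the other direction, a recent preprint of OpenAI [O] shows that non-amenable countable classical groups are unstable, already with $M=B(H)$. Roydor [R] showed that a C\*-algebra is Ulam stable with respect to von Neumann algebras exactly when it is nuclear. His theorem measures errors on the whole unit ball of the C\*-algebra, so it does not directly give either result below.

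### New results

**Theorem A.** *Let $\mathbb G$ be any amenable locally compact quantum group, and let $0\le\varepsilon<\sqrt{2-\sqrt2}=0.765\ldots$. For every von Neumann algebra $M$ and every $\varepsilon$-representation $X\in M\bar\otimes L$, there is a representation $U\in M\bar\otimes L$ with*
$$\|X-U\|\le\frac{\varepsilon}{1-\varepsilon^2/2}.$$
*Moreover,*
$$\varepsilon\le\delta_{\mathbb G}(\varepsilon)\le\varepsilon+\frac{\varepsilon^3}{2-\varepsilon^2}.$$

This removes the compactness or discreteness hypothesis of [BMS], eliminates the quadratic error term, and enlarges the range of $\varepsilon$. We do not assume regularity, separability, or coamenability of the dual.

A discrete quantum group has $L=\prod_{\gamma\in I}M_{n_\gamma}$. It is *countable* if $I$ is countable, and *unimodular* if its compact dual is of Kac type.

**Theorem B.** *A countable unimodular discrete quantum group is representation stable if and only if it is amenable. If it is not amenable, there is a von Neumann algebra $M$ such that, for every $\varepsilon>0$, some $\varepsilon$-representation in $M$ is at distance at least $1/100$ from all representations in $M$.*

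For classical groups Theorem B is contained in [K, O]; the quantum case is new. I do not know whether the cubic term in Theorem A can be dropped, or whether the converse holds for all locally compact quantum groups.

### Methods and credit

For Theorem A we follow the outline of [DOT, BMS]: average as in Shtern's method (see [BOT]), dilate, and cut by a spectral projection. The obstacle in [BMS] is the construction of a unitary dilation. We show that a *contractive* dilation always exists and is enough. We split off its unitary part by a version of Sz.-Nagy's asymptotic limit of a contraction. The improved bound comes from Lemmas 2.2 and 2.3.

For Theorem B we adapt Roydor's scheme [R], which combines Pytlik–Szwarc representations with a Bernoulli cocycle of Berendschot and Vaes [BV]. There are three changes:

- The Bernoulli cocycle is noncommutative.
- Only positive words can be controlled, and we show that they suffice.
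- Ergodicity and a Fredholm index replace his use of the failure of the local lifting property.

No result of [O], [R] or [BMS] is assumed.

## 2. Preliminaries

We represent $L$ on $L^2=L^2(\mathbb G)$, and often write $b$ for $b\otimes1$. By [KV], the right regular representation $V\in B(L^2)\bar\otimes L$ satisfies $\Delta(x)=V(x\otimes1)V^*$, and the weak closure of $\{(\iota\otimes\omega)V:\omega\in L_*\}$ is a von Neumann algebra.

The first lemma is due to Brannan, Daws and Samei [BDS]. We include a short proof.

**Lemma 2.1.** *An isometric corepresentation $T$ is unitary.*

*Proof.* Put $P=TT^*$. Then
$$V_{23}P_{12}V_{23}^*=T_{12}P_{13}T_{12}^*\le P_{12},$$
so $P_{12}^\perp V_{23}P_{12}=0$. Hence $P^\perp(1\otimes b)P=0$ for all $b$ in the weak closure of the slices of $V$. This set is self-adjoint, so $P$ commutes with every such $1\otimes b$. Therefore $P_{12}$ commutes with $V_{23}$. The displayed formula becomes $T_{12}P_{13}T_{12}^*=T_{12}T_{12}^*$, which gives $P=1$. ∎

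The next inequality is of the type studied by Bhatia, Davis and Kittaneh [BDK].

**Lemma 2.2.** *If $U,X$ are unitaries and $C$ is an operator with $C\ge c>0$, then $\|UC-CX\|\ge c\|U-X\|$.*

*Proof.* Choose $\lambda$ in the spectrum of $X^*U$ with $|\lambda-1|=\|U-X\|$, and approximate unit eigenvectors $\xi_n$ for $\lambda$. Then
$$\langle(UC-CX)\xi_n,X\xi_n\rangle=\lambda a_n-b_n+o(1),$$
where $a_n=\langle C\xi_n,\xi_n\rangle\ge c$ and $b_n=\langle CX\xi_n,X\xi_n\rangle\ge c$. Now use
$$|\lambda a_n-b_n|^2=(a_n-b_n)^2+a_nb_n|\lambda-1|^2.\qquad∎$$

**Lemma 2.3.** *Let $q$ be a projection, $0\le y\le1$, and $1/2<c^2\le 1$. Suppose that*
$$qyq\ge c^2q,\qquad q^\perp yq^\perp\le(1-c^2)q^\perp .$$
*Then $p=1_{(1/2,1]}(y)$ satisfies $pqp\ge c^2p$ and $qpq\ge c^2q$.*

*Proof.* Put $J=2q-1$, $A=2y-1$ and $g=2c^2-1>0$. Then
$$\operatorname{Re}(JA)=qAq-q^\perp Aq^\perp\ge g .$$
Thus $A$ is invertible, and $p$ and $p^\perp$ are its positive and negative spectral projections.

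On the range of $p$, put $J_+=pJp$ and $A_+=Ap$. Then $0\le A_+\le1$ and $\operatorname{Re}(J_+A_+)\ge g$. If $\xi_n$ are approximate unit eigenvectors of $J_+$ for a spectral value $\lambda$, we get $\lambda\langle A_+\xi_n,\xi_n\rangle\ge g-o(1)$. Hence $\lambda\ge g$. So $pJp\ge gp$, which says $pqp\ge c^2p$.

The same argument for $-J,-A$ gives $p^\perp q^\perp p^\perp\ge c^2p^\perp$. Thus $\|qp^\perp\|^2\le1-c^2$, and so $qpq\ge c^2q$. ∎

## 3. Proof of Theorem A

Choose a net of normal states $\omega_i$ converging weak\* to $m$. For any von Neumann algebra $N$, the slices $\iota\otimes\omega_i$ and $\iota\otimes\omega_i\otimes\iota$ converge pointwise weak\* to unital completely positive maps
$$E:N\bar\otimes L\to N,\qquad E_2:N\bar\otimes L\bar\otimes L\to N\bar\otimes L .$$
These are bimodule maps over the legs that are not sliced, and $(\iota\otimes\omega)E_2=E\circ(\iota\otimes\iota\otimes\omega)$ for $\omega\in L_*$. Testing against normal product functionals and using invariance of $m$ gives
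$$E_2((\iota\otimes\Delta)z)=E(z)\otimes1=E_2(z_{12})\qquad(z\in N\bar\otimes L).\tag{1}$$
If $T\in N\bar\otimes L$ is any corepresentation and $b\in N$, then (1) applied to $z=T^*bT$ gives
$$T^*\,E(T^*bT)\,T=E(T^*bT)\otimes 1.\tag{2}$$

Now let $M\subset B(H)$, and let $X\in M\bar\otimes L$ be an $\varepsilon$-representation. Put
$$c=1-\varepsilon^2/2,\qquad Y=E_2\big(X_{12}^*\,(\iota\otimes\Delta)X\big).$$
The hypothesis on $\varepsilon$ says that $c>1/\sqrt2$. The unitary $X_{13}^*X_{12}^*(\iota\otimes\Delta)X$ is within $\varepsilon$ of $1$, so its real part is at least $c$. Applying $E_2$ gives $\operatorname{Re}(X^*Y)\ge c$. In particular, $Y$ is invertible and $\|Y^{-1}\|\le1/c$. Thus
$$\operatorname{Re}(X^*Y)\ge c,\qquad Y^*Y\ge c^2,\qquad YY^*\ge c^2.\tag{3}$$

### Step 1. A contractive dilation

We construct a Hilbert space $K$, an isometry $u:H\to K$, and a contractive corepresentation $T\in B(K)\bar\otimes L$ such that:

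- **(a)** $Y=u^*Tu$.
- **(b)** For each unitary $b\in M'$, there is a unitary $\tilde b$ on $K$ that commutes with $T$ and satisfies $\tilde bu=ub$.

Let $K$ be the separated completion of the algebraic tensor product $(M\bar\otimes L)\odot H$ for the form
$$\langle[a\otimes\xi],[a'\otimes\xi']\rangle=\langle E(a'^*a)\xi,\xi'\rangle .$$
Define $\mathcal K$ in the same way from $(M\bar\otimes L\bar\otimes L)\odot(H\otimes L^2)$ and $E_2$. By (1), both formulas
$$J_0([a\otimes\xi]\otimes\zeta)=[a_{12}\otimes(\xi\otimes\zeta)],\qquad
J_1([a\otimes\xi]\otimes\zeta)=[(\iota\otimes\Delta)(a)\otimes(\xi\otimes\zeta)]$$
define isometries $K\otimes L^2\to\mathcal K$. Put $T=J_0^*J_1$, a contraction.

For $\omega\in B(L^2)_*$, write $a_\omega=(\iota\otimes\iota\otimes\omega)(\iota\otimes\Delta)(a)$. Then
$$(\iota\otimes\omega)(T)\,[a\otimes\xi]=[a_\omega\otimes\xi].\tag{4}$$
Indeed, for a vector functional $\omega$, both sides have inner product $\langle E(a'^*a_\omega)\xi,\xi'\rangle$ with $[a'\otimes\xi']$. The general case follows by linearity and norm continuity.

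The right side of (4) depends only on $\omega|_L$, so $T\in B(K)\bar\otimes L$. Coassociativity gives $(a_{\omega'})_\omega=a_{(\omega\otimes\omega')\Delta}$, so $T$ is a corepresentation.

Finally, put $u\xi=[X\otimes\xi]$ and $\tilde b[a\otimes\xi]=[a\otimes b\xi]$. Then (b) follows from (4). So does (a), since
$$u^*(\iota\otimes\omega)(T)u=E(X^*X_\omega)=(\iota\otimes\omega)(Y).$$

### Step 2. Splitting the dilation

We may also arrange that:

- **(c)** $K=K_0\oplus K_1$ and $T=T^0\oplus T^1$, where $T^0$ is unitary and $E(T^{1*}T^1)=0$.

Put $Q=E(T^*T)$, so $0\le Q\le1$. By (2),
$$T^*QT=Q,\qquad T^*(1-Q)T\le1-Q .$$
Let $d_0=Q^{1/2}$, $d_1=(1-Q)^{1/2}$ and $K_i=\overline{d_iK}$. The formulas $T^id_i=d_iT$ define an isometry $T^0$ on $K_0\otimes L^2$ and a contraction $T^1$ on $K_1\otimes L^2$.

Both commute with $1\otimes L'$ and satisfy the corepresentation identity, as one checks on the dense range of $d_i$. Lemma 2.1 shows that $T^0$ is unitary. Also
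$$d_1E(T^{1*}T^1)d_1=E(T^*(1-Q)T)=Q-Q=0,$$
so $E(T^{1*}T^1)=0$.

The isometry $d=(d_0,d_1):K\to K_0\oplus K_1$ satisfies $(T^0\oplus T^1)d=dT$. Each $\tilde b$ commutes with $Q$, so it restricts to each $K_i$ and commutes with $T^i$. Replacing $(K,T,u)$ by $(K_0\oplus K_1,\,T^0\oplus T^1,\,du)$ therefore preserves (a) and (b), and gives (c).

### Step 3. Cutting down

Put $q=uu^*$ and $y=E(T^*qT)$. By (c), $E(T^*T)$ is the projection onto $K_0$. Since $0\le y\le E(T^*T)$, the operator $y$ is supported on $K_0$. By (2) and unitarity of $T^0$, it commutes with $T$.

By (3), $u^*yu=E(Y^*Y)\ge c^2$. Also
$$u^*Tq^\perp T^*u\le1-YY^*\le1-c^2 .$$
Hence $\|qTq^\perp\|^2\le1-c^2$, and so $q^\perp yq^\perp\le(1-c^2)q^\perp$.

Let $p=1_{(1/2,1]}(y)$. By Lemma 2.3, the operator $pu:H\to pK$ is invertible and has polar decomposition
$$pu=wC,\qquad w:H\to pK\ \text{unitary},\quad C\ge c .$$
The projection $p$ commutes with $T$, and $pK\subset K_0$. Thus $U=w^*Tw$ is a representation.

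Each $\tilde b$ commutes with $q$, $y$ and $p$, so $\tilde bw=wb$. Hence $U$ commutes with $M'\otimes1$, and $U\in M\bar\otimes L$ by the commutation theorem for tensor products.

### Step 4. The estimate

By (a) and (3),
$$(Tu-uX)^*(Tu-uX)\le2-2\operatorname{Re}(X^*Y)\le\varepsilon^2 .$$
Since $w^*(Tu-uX)=UC-CX$, we have $\|UC-CX\|\le\varepsilon$. Lemma 2.2 gives $\|U-X\|\le\varepsilon/c$, as required.

For the lower bound, take $X=\lambda1$ with $|\lambda|=1$ and $|\lambda-1|=\varepsilon$. This is an $\varepsilon$-representation. If a representation $U$ satisfies $\|U-X\|<1$, then $E(U)$ is invertible. By (1), $E(U)\otimes1=(E(U)\otimes1)U$, so $U=1$. The distance from $X$ to the representations is therefore exactly $\varepsilon$. ∎

## 4. Proof of Theorem B

Theorem A gives one direction. From now on $\mathbb G$ is countable, discrete, unimodular and not amenable. We construct an unstable approximate representation of a classical group and transfer it to $\mathbb G$.

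### 4.1. An approximate representation of $\mathbb F\times\mathbb F$

Let $\mathbb F$ be the free group on $x_1,x_2,\dots$, and let $\Gamma=\mathbb F\times\mathbb F$.

We use the following theorem of Pytlik and Szwarc [PS, §2]. There are representations $\pi_z$ of $\mathbb F$ by bounded operators on $\ell^2\mathbb F$, for $|z|<1$, such that:

- Each map $z\mapsto\pi_z(x)$ is holomorphic.
- $C_0:=\sup\{\|\pi_z(x)\|:x\in\mathbb F,\ |z|\le3/4\}$ is finite.
- For $0<r<1$, the representation $\pi_r$ is unitary, the basis vector $\delta_1$ is cyclic, and $\langle\pi_r(x)\delta_1,\delta_1\rangle=r^{|x|}$.

The next lemma is a variant of [R, §3]. It uses the classical index obstruction for almost normal weighted shifts.

**Lemma 4.1.** *Let $K=\ell^2\mathbb F\otimes\ell^2\mathbb F\otimes\ell^2\mathbb N$. For each $\eta>0$ there is a map $f:\Gamma\to U(K)$ with $f(1)=1$ and the following properties.*

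1. *There are countably many functions $\phi_\nu,\psi_\nu:\Gamma\to B(K)$ such that*
$$f(g^{-1}g')-f(g)^*f(g')=\sum_\nu\phi_\nu(g)\psi_\nu(g'),\qquad\sum_\nu\|\phi_\nu\|_\infty\|\psi_\nu\|_\infty\le\eta .$$
2. *Every unitary representation $\pi$ of $\Gamma$ on $K$ satisfies $\sup_g\|\pi(g)-f(g)\|\ge1/16$.*

*Proof.* Cauchy's estimates give $\pi_z(x)=\sum_{k\ge0}z^k\Theta_k(x)$ with $\|\Theta_k(x)\|\le C_0(4/3)^k$.

Let $N$ be the weighted shift $Ne_k=\min(1,k/n)e_{k+1}$ on $\ell^2\mathbb N$. It is a finite rank perturbation of the unilateral shift. Put
$$A=\tfrac38+\tfrac18\operatorname{Re}N,\qquad B=\tfrac38+\tfrac18\operatorname{Im}N .$$
Then $1/4\le A,B\le1/2$ and $\|[A,B]\|\le1/n$. By functional calculus,
$$a(x)=\sum_k\Theta_k(x)\otimes1\otimes A^k,\qquad b(y)=\sum_l1\otimes\Theta_l(y)\otimes B^l$$
are unitary representations of $\mathbb F$ on $K$. Set $f(x,y)=a(x)b(y)$.

For $g=(x,y)$ and $g'=(x',y')$, the difference in part 1 is $[a(x)^*a(x'),b(y)^*]\,b(y')$. It expands as
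$$\sum_{k,l,k',l'}\big(\Theta_k(x)\otimes\Theta_l(y)\otimes1\big)^*\,\big(\Theta_{k'}(x')\otimes\Theta_{l'}(y')\otimes[A^{k+k'},B^l]B^{l'}\big).$$
Since
$$\|[A^{k+k'},B^l]B^{l'}\|\le\frac{4(k+k')l}{n}\,2^{-(k+l+k'+l')},$$
the sum of the products of the supremum norms is $O(1/n)$. This proves part 1 for large $n$.

For part 2, let $p_0$ be the projection onto $\mathbb C\delta_1$. For fixed $x,y$ and large $j$, we have $|y^{-1}x_jx|=|x|+|y|+1$. By cyclicity, $\pi_r(x_j)\to rp_0$ weakly. Bounded convergence then gives the weak limits
$$a(x_j)\to\tilde A:=p_0\otimes1\otimes A,\qquad b(x_j)\to\tilde B:=1\otimes p_0\otimes B .$$

Suppose that $\sup_g\|\pi(g)-f(g)\|<1/16$. Let $A'$ and $B'$ be weak cluster points of $\operatorname{Re}\pi(x_j,1)$ and $\operatorname{Re}\pi(1,x_j)$. They are self-adjoint and lie in commuting von Neumann algebras. Thus $A'+iB'-\frac38(1+i)$ is normal, and it is at distance less than $1/8$ from
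$$G=\tilde A+i\tilde B-\tfrac38(1+i).$$

On $\delta_1\otimes\delta_1\otimes\ell^2\mathbb N$, the operator $G$ equals $N/8$. On each of the other three joint eigenspaces of $p_0\otimes1\otimes 1$ and $1\otimes p_0\otimes 1$, its real or imaginary part is the scalar $-3/8$. So $G$ is Fredholm of index $-1$, and its inverse in the Calkin algebra has norm at most $8$. Every operator at distance less than $1/8$ from $G$ is therefore Fredholm of index $-1$. Such an operator cannot be normal, a contradiction. ∎

### 4.2. A factor with a spectral gap

For a normal unital \*-homomorphism $\alpha:L\to M_n$ and an element $Z$ of $B(H)\bar\otimes L$, write
$$Z^\alpha=(\iota\otimes\alpha)Z=\sum_{i,j}Z^\alpha_{ij}\otimes e_{ij},\qquad\dim\alpha=n .$$
Put $\alpha\boxtimes\beta=(\alpha\otimes\beta)\Delta$. We identify each $\gamma\in I$ with the coordinate map $L\to M_{n_\gamma}$.

We use the following standard facts; see [NT]. The entries $V^\alpha_{ij}$ span a dense \*-subalgebra of the reduced C\*-algebra $\mathcal C$ of the compact dual. The coproduct $\hat\Delta:\mathcal C\to\mathcal C\otimes_{\min}\mathcal C$ sends the character $\chi_\alpha=\sum_iV^\alpha_{ii}$ to $\sum_{i,j}V^\alpha_{ij}\otimes V^\alpha_{ji}$. By unimodularity, the Haar state is a trace, and the antipode $\kappa(V_{ij}^\alpha)=(V_{ji}^\alpha)^*$ is a \*-anti-automorphism of $\mathcal C$.

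Since $\mathbb G$ is not amenable, its dual is not coamenable [BT, Theorem 3.2]. The Kesten criterion [NT, §2.7] then provides $\beta$ with $\|\chi_\beta\|<\dim\beta$. Adding the counit of $L$ as a direct summand preserves this inequality, so we assume that $\beta$ contains the counit.

Choose an extreme tracial state $\tau$ on $\mathcal C$, with GNS representation $\rho$. Then $P=\rho(\mathcal C)''$ is a finite factor. The elements $v^\alpha_{ij}=\rho(V^\alpha_{ij})$ are the entries of a representation $v\in P\bar\otimes L$. With a bar denoting the conjugate operator, put
$$t_\alpha=\frac1{\dim\alpha}\sum_{i,j}v^\alpha_{ij}\otimes\overline{v^\alpha_{ij}} .$$
The formula $\rho'(x)=\overline{\rho(\kappa(x)^*)}$ defines a \*-representation of $\mathcal C$, and $t_\alpha=(\rho\otimes\rho')\hat\Delta(\chi_\alpha)/\dim\alpha$. Consequently,
$$\|t_\alpha\|\le1,\qquad\|t_\beta\|<1,\qquad t_{\alpha\boxtimes\alpha'}=t_\alpha t_{\alpha'}.\tag{5}$$

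### 4.3. A noncommutative Bernoulli cocycle

Let $\Lambda$ be the free group on the countable set $\mathcal S=\Gamma\times I$. Define $\varpi:\Lambda\to\Gamma$ on generators by $\varpi(g,\gamma)=g$.

For $s=(g,\gamma)$, put $\alpha_s=\gamma\boxtimes\beta^{\boxtimes k_s}$. This contains $\gamma$. By (5), we can choose the integers $k_s$ so that
$$\sum_{s\in\mathcal S}\|t_{\alpha_s}\|<\tfrac12 .\tag{6}$$

The Cayley tree of $\Lambda$ has an edge $(h,s)$ from $h$ to $hs$. To the edge $e=(h,s)$ attach the matrix algebra $D_e=M_{\dim\alpha_s}$, with matrix units $d^e_{ij}$. Let $D$ be the tracial von Neumann tensor product of all the $D_e$. Left translation of edges gives an action $\sigma$ of $\Lambda$ on $D$. Let $\mathcal Q=D\rtimes_\sigma\Lambda$, with canonical unitaries $\lambda_h$.

Suppose $\mathcal Q$ acts normally on a Hilbert space, and let $Z\in D'\bar\otimes L$ be a representation. For $e=(h,s)$, define the unitary
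$$Z_e=\sum_{i,j}Z^{\alpha_s}_{ij}\,d^e_{ij}.$$
For a *positive* word $h=s_1\cdots s_k$, with $s_l\in\mathcal S$, let $e_1,\dots,e_k$ be the successive edges from $1$ to $h$. Put $Z_{[h]}=Z_{e_1}\cdots Z_{e_k}$.

By the representation identity, $Z_{[h]}$ is the image of $Z$ under a \*-homomorphism that does not depend on $Z$. Namely, apply $\iota\otimes(\alpha_{s_1}\boxtimes\cdots\boxtimes\alpha_{s_k})$, and then the multiplication map on $D'\otimes D_{e_1}\otimes\cdots\otimes D_{e_k}$. Thus any two representations $Z,Z'\in D'\bar\otimes L$ satisfy
$$\|Z_{[h]}-Z'_{[h]}\|\le\|Z-Z'\|\qquad(h\text{ positive}).\tag{7}$$

If moreover $Z\in\mathcal Q'\bar\otimes L$, define a unitary representation $\Pi_Z$ of $\Lambda$ on generators by $\Pi_Z(s)=Z_{(1,s)}\lambda_s$. Since $\lambda_hZ_e\lambda_h^*=Z_{he}$, we have
$$\Pi_Z(h)=Z_{[h]}\lambda_h\qquad(h\text{ positive}).\tag{8}$$

**Lemma 4.2.** *There are a multiple $\mathcal H$ of the left $\mathcal Q$-module $L^2(\mathcal Q)$, a representation $Z\in\mathcal Q'\bar\otimes L$ on $\mathcal H$, and a unit vector $\Omega$ fixed by $\Pi_Z$, such that every vector fixed by all $\Pi_Z(s)$ with $s\in\{1\}\times I$ is a multiple of $\Omega$.*

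*Proof.* **Construction.** For $e=(h,s)$, let $v_e=\sum d^e_{ij}\otimes v^{\alpha_s}_{ij}\in D\bar\otimes P$. Let $a_h$ be the ordered product of the $v_e$ along the geodesic from $1$ to $h$, using $v_e^*$ on edges traversed backwards. Then $a_{hk}=a_h\sigma_h(a_k)$, where $\sigma$ acts trivially on $P$.

Let $\mathcal H_0=L^2(D\bar\otimes P)$, with trace vector $\Omega$, and define
$$R_h\xi=\sigma_h(\xi)\,a_h^* .$$
This is a unitary representation of $\Lambda$. It implements $\sigma$ on the left action of $D$ and commutes with the left action of $P$. So the algebraic crossed product $\mathcal Q_0\subset\mathcal Q$ acts on $\mathcal H_0$, with $\lambda_h$ acting as $R_h$.

**Embedding.** Put $b_h=(\iota\otimes\tau)(a_h)\in D$. Let $h=s_1^{\pm1}\cdots s_k^{\pm1}$ be reduced. The edges of its geodesic are distinct, so expansion in matrix units gives
$$\|b_h\|_2^2=(\tau\otimes\bar\tau)(t_1\cdots t_k)\le\prod_{l=1}^k\|t_{\alpha_{s_l}}\| .$$
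Here $t_l$ is $t_{\alpha_{s_l}}$ or its adjoint, according to the sign. By (6), $\sum_h\|b_h\|_2^2<\infty$. Thus $b=\sum_hb_h\lambda_h$ belongs to $L^2(\mathcal Q)$, and
$$\langle dR_h\Omega,\Omega\rangle=\tau_D(b_h^*d)=\langle d\lambda_h,b\rangle_{L^2(\mathcal Q)}\qquad(d\in D).$$
The vector state of $\Omega$ on $\mathcal Q_0$ therefore extends to a normal functional on $\mathcal Q$, which is positive by density. So the cyclic module $\mathcal H_1=\overline{\mathcal Q_0\Omega}$ embeds in a multiple of $L^2(\mathcal Q)$.

The modules $w\mathcal H_1$, for unitaries $w\in P$, are all equivalent to $\mathcal H_1$ and have dense span in $\mathcal H_0$. By projection and polar decomposition, each nonzero submodule of $\mathcal H_0$ contains a nonzero submodule that embeds in $\mathcal H_1$. By Zorn's lemma, $\mathcal H_0$ embeds in a multiple $\mathcal H$ of $L^2(\mathcal Q)$.

Let $Z$ be $v$, acting on the left, on $\mathcal H_0$, and the trivial representation on $\mathcal H_0^\perp$. Then $Z\in\mathcal Q'\bar\otimes L$. For $\xi\in\mathcal H_0$,
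$$\Pi_Z(s)\xi=v_{(1,s)}\,\sigma_s(\xi)\,v_{(1,s)}^* ,$$
so $\Omega$ is fixed. On $\mathcal H_0^\perp$ we have $\Pi_Z(s)=\lambda_s$, which has no nonzero fixed vector.

**Ergodicity.** This is a version of Kakutani's random ergodic theorem. Let $\xi\in\mathcal H_0$ be fixed by $\Pi_Z(s)$, and put $e_0=(1,s)$. Let $\mathbb E_e$ be the projection on $\mathcal H_0$ that takes the normalized trace in the leg $D_e$. Put $r(e)=\|\xi-\mathbb E_e\xi\|$.

Approximation of $\xi$ by finite tensors shows that $r$ vanishes at infinity. For $e\ne e_0$ we have $\mathbb E_e\Pi_Z(s)=\Pi_Z(s)\mathbb E_{s^{-1}e}$, and hence $r(e)=r(s^{-1}e)$. For every edge $e$, the function $r$ is therefore constant on at least one of the infinite sets $\{s^ne:n\ge0\}$ and $\{s^{-n}e:n\ge0\}$. Thus $r=0$, and so $\xi\in1\otimes L^2(P)$.

Being fixed now means that $\xi$ commutes with all the entries of $v^{\alpha_s}$. If this holds for every $s=(1,\gamma)$, then $\xi$ commutes with the entries of every $v^\gamma$, and hence with $P$. Since $P$ is a factor, $\xi\in\mathbb C\Omega$. ∎

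### 4.4. The approximate representation of $\mathbb G$

Fix $\mathcal H$, $Z$ and $\Omega$ as in Lemma 4.2. Let $0<\eta<1/1200$, and take $f,\phi_\nu,\psi_\nu$ from Lemma 4.1. We regard these as functions on $\Lambda$ through $\varpi$. Operators on $\mathcal H$ act on $\mathcal H\otimes K$ in the first leg. Put
$$M=\mathcal Q'\bar\otimes B(K).$$
This algebra does not depend on $\eta$.

The decomposition $L^2(\mathcal Q)=\bigoplus_{j\in\Lambda}L^2(D)\lambda_j$ gives projections $q_j\in D'$ on $\mathcal H$, with $\sum_jq_j=1$ and $\lambda_hq_j\lambda_h^*=q_{hj}$. Define
$$W=\sum_jq_j\otimes f(j),\qquad\Phi_\nu=\sum_jq_j\otimes\phi_\nu(j),\qquad\Psi_\nu=\sum_jq_j\otimes\psi_\nu(j).$$
For $x\in\mathcal Q'$, the operator $W^*xW+\sum_\nu\Phi_\nu x\Psi_\nu$ has $(i,j)$ block $q_ixq_j\otimes f(i^{-1}j)$. It therefore commutes with $D$ and with every $\lambda_h$, so it belongs to $M$. Applying this to the entries of $Z$ gives
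$$X_0:=W^*ZW+\sum_\nu\Phi_\nu Z\Psi_\nu\in M\bar\otimes L,\qquad\|X_0-W^*ZW\|\le\eta .$$

Let $X\in M\bar\otimes L$ be the unitary polar part of the invertible element $X_0$. Then $\|X-W^*ZW\|\le2\eta$. Since $W^*ZW$ is a representation on $\mathcal H\otimes K$, the unitary $X$ is a $6\eta$-representation.

### 4.5. No representation in $M$ is close to $X$

Suppose that $U\in M\bar\otimes L$ is a representation with $\|U-X\|\le1/100$. Put
$$\delta=\tfrac1{100}+3\eta<\tfrac1{80},\qquad\Pi(h)=W\,\Pi_U(h)\,W^* .$$

The unitary $W$ commutes with $D$. Applying (7) to $U$ and $W^*ZW$ gives, for positive $h$,
$$\|WU_{[h]}W^*-Z_{[h]}\|\le\tfrac1{100}+2\eta .$$
Part 1 of Lemma 4.1 gives $\|f(hj)-f(h)f(j)\|\le\eta$ for all $h,j$. Hence
$$\|W\lambda_hW^*-\lambda_h\otimes f(h)\|\le\eta .$$
Combining these estimates with (8), we obtain
$$\|\Pi(h)-\Pi_Z(h)\otimes f(h)\|\le\delta\qquad(h\text{ positive}).\tag{9}$$

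Let $\Sigma$ be the monoid of positive words in $\ker\varpi$. We claim that $\Sigma$ generates $\ker\varpi$ as a group. Let $h,k$ be positive words with $\varpi(h)=\varpi(k)$, and choose $s\in\mathcal S$ with $\varpi(s)=\varpi(h)^{-1}$. Then $hs,ks\in\Sigma$, so $hk^{-1}\in\langle\Sigma\rangle$. Now choose positive words $r_g$ with $\varpi(r_g)=g$ and $r_1=1$. The Schreier generators $r_g\,s\,r_{g\varpi(s)}^{-1}$ of $\ker\varpi$ all have the form $hk^{-1}$ just considered. This proves the claim.

Let $K'$ be the space of $\Pi(\Sigma)$-fixed vectors. By the claim, it is the fixed space of the normal subgroup $\ker\varpi$. So $K'$ is invariant under $\Pi$, and $\Pi|_{K'}$ factors through $\Gamma$.

On $\Sigma$ we have $f=1$. By Lemma 4.2, the fixed space of $\Pi_Z(\Sigma)\otimes1$ is $\Omega\otimes K$. Let $p$ and $p'$ be the projections onto $\Omega\otimes K$ and $K'$.

Take a unit vector $\xi\in\Omega\otimes K$. By (9), the closed convex hull of $\Pi(\Sigma)\xi$ lies within $\delta$ of $\xi$. The isometries in $\Pi(\Sigma)$ map this set into itself, so they fix its unique vector of least norm. Hence $\|(1-p')p\|\le\delta$. Exchanging the roles of the two representations gives $\|(1-p)p'\|\le\delta$.

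Define $u:K\to\mathcal H\otimes K$ by $u\xi=\Omega\otimes\xi$. The last two estimates show that $p'u:K\to K'$ is invertible, and that its unitary polar part $w$ satisfies $\|w-u\|\le2\delta$. Thus
$$\pi(\varpi(h))=w^*\Pi(h)w$$
defines a unitary representation of $\Gamma$ on $K$.

Every $g\in\Gamma$ equals $\varpi(s)$ for some generator $s$, and $u^*(\Pi_Z(s)\otimes f(g))u=f(g)$. By (9),
$$\sup_{g\in\Gamma}\|\pi(g)-f(g)\|\le\delta+2\|w-u\|\le5\delta<\tfrac1{16}.$$
This contradicts part 2 of Lemma 4.1.

So the $6\eta$-representation $X$ is at distance at least $1/100$ from every representation in $M$. Since $\eta$ can be arbitrarily small, Theorem B follows. ∎

## References

- **[BDK]** R. Bhatia, C. Davis, F. Kittaneh, *Some inequalities for commutators and an application to spectral variation*, Aequationes Math. 41 (1991).
- **[BDS]** M. Brannan, M. Daws, E. Samei, *Completely bounded representations of convolution algebras of locally compact quantum groups*, Münster J. Math. 6 (2013); arXiv:1107.2094.
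- **[BMS]** M. Brannan, J. Matsuda, E. Séguin, *Representation stability for compact and discrete quantum groups*, arXiv:2608.26362.
- **[BOT]** M. Burger, N. Ozawa, A. Thom, *On Ulam stability*, Israel J. Math. 193 (2013); arXiv:1010.0565.
- **[BT]** E. Bédos, L. Tuset, *Amenability and co-amenability for locally compact quantum groups*, Internat. J. Math. 14 (2003).
- **[BV]** T. Berendschot, S. Vaes, *Measure equivalence embeddings of free groups and free group factors*, Ann. Sci. Éc. Norm. Supér.
- **[DOT]** M. De Chiffre, N. Ozawa, A. Thom, *Operator algebraic approach to inverse and stability theorems for amenable groups*, Mathematika 65 (2019); arXiv:1706.04544.
- **[J]** B. E. Johnson, *Approximately multiplicative maps between Banach algebras*, J. London Math. Soc. 37 (1988).
- **[K]** D. Kazhdan, *On ε-representations*, Israel J. Math. 43 (1982), 315–323.
- **[KV]** J. Kustermans, S. Vaes, *Locally compact quantum groups in the von Neumann algebraic setting*, Math. Scand. 92 (2003).
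- **[NT]** S. Neshveyev, L. Tuset, *Compact Quantum Groups and Their Representation Categories*, Soc. Math. France, 2013.
- **[O]** OpenAI, *Strong Ulam stability characterizes amenability*, preprint, October 2026, github.com/openai/math.
- **[PS]** T. Pytlik, R. Szwarc, *An analytic family of uniformly bounded representations of free groups*, Acta Math. 157 (1986).
- **[R]** J. Roydor, *Ulam stability characterizes nuclearity for C\*-algebras*, arXiv:2612.17058.
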